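\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand\RR{\mathbb{R}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ii{\mathrm{i}}
\newcommand\eps{\varepsilon}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cR{\mathcal{R}}
\newcommand\poly{\mathrm{poly}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{Markov functions, balanced coordinates and an exact convex solution
of $H^\infty$ control with two objectives.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the design of one output feedback controller, of unrestricted
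order, that meets $H^\infty$ bounds on two arbitrary channels of a
discrete-time multivariable plant. We show that this problem is equivalent to
a convex condition in state-space form. The unknown is a positive matrix
measure on an interval, whose rank gives the order of the closed loop. The
usual design with a common Lyapunov matrix is the case of a point mass. A
lossless function with geometrically spaced poles reduces the condition to a
small semidefinite program. Under the standard regularity assumption, the
problem is thereby solved to relative accuracy $\eps$ in time polynomial in the
size of the data and in $\log(1/\eps)$. For a plant of order $n$, the
controller has order $O(n\log^2(1/\eps))$ as $\eps\to0$. This order is optimal,
and no such result holds for three objectives.
\end{abstract}

\section{Introduction}

A single $H^\infty$ specification on a plant of order $n$ is completely
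understood. Its solvability is decided by Riccati equations \citep{DGKF} or by
linear matrix inequalities \citep{GA,IS}, and a controller of order $n$
suffices. Feedback design, however, is usually a compromise between two
specifications, such as one bound for performance and another for robustness.
Merging them into a single norm changes the problem. Keeping them apart leads
to the problem
\[
\|T_1\|_\infty<\gamma_1,\qquad \|T_2\|_\infty<\gamma_2,
\]
where $T_1$ and $T_2$ are two closed-loop transfer functions. It dates from the
first years of $H^\infty$ theory \citep{OF}, and it is the two-disc case of the
multidisk problems of \citet{DHM}.

Two families of methods are in use. The first one forces the two specifications
to share a Lyapunov matrix \citep{SGC,MOS} or a slack variable \citep{OGB}. It
gives small convex programs, but only sufficient conditions. The second one
expands the Youla parameter on a basis with prescribed poles
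\citep{BB,Sch95,HHB,Sch00}; see \citet{FHD} for convergence estimates in terms
of the location of these poles. It is exact in the limit, but the expansions
may have to be very long. \citet{MO} point out this difficulty at the end of
their paper. They propose to free the poles, and to search for them in an atlas
of the manifold of lossless functions. That search is not convex, and the
degree in which it should be conducted is not known in advance.

Exact results exist for some neighbouring problems. \citet{Sch13} solves the
problem with one $H^\infty$ objective and a block triangular controller by
linear matrix inequalities, using controllers of higher order than the plant.
This is the closest precedent for our work, and it lists multi-objective
control among the open synthesis problems. When an $H^2$ cost and an
$H^\infty$ bound bear on the same transfer function, the optimal controller is
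in general not rational \citep{Meg}, and \citet{MKHH} describe it in the
frequency domain in the full information case. For two $H^\infty$ objectives we
know of no exact convex state-space condition, and of no polynomial time
algorithm, in the literature.

In this paper both are obtained, for output feedback and for arbitrary
multivariable channels. The starting point is that a matrix unknown can be
eliminated exactly from \emph{two} matrix inequalities, at the price of one
angle parameter. The two Lyapunov matrices are then written in balanced
coordinates. They enter the remaining inequality only through one matrix Markov
function, and they do so linearly. This gives a necessary and sufficient convex
condition, with no assumption on the plant (Theorem~\ref{exact}). A Markov
function is determined to high accuracy by few moments, and this gives the
algorithm and the bound on the order (Theorem~\ref{algo}). Two examples show
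that neither this bound nor the number of objectives can be improved.

\section{Preliminaries.}

Constant matrices are real unless otherwise stated. A symmetric matrix $X$ is
identified with the quadratic form $X[v]=v^TXv$. A proper rational function is
stable if its poles lie in the open unit disc, and $\|\cdot\|_\infty$ is the
maximum of its spectral norm on the unit circle. The index $j$ always takes the
values $1$ and $2$.

The plant has a state $x\in\RR^n$, $n\ge1$, and a controller of order $k$ has a
state $\xi\in\RR^k$:
\begin{equation}\label{plant}
\begin{aligned}
x^+&=Ax+B_1w_1+B_2w_2+Bu,\\
z_j&=C_jx+D_jw_j+E_ju,\\
y&=Cx+F_1w_1+F_2w_2,
\end{aligned}
\qquad\qquad
\begin{bmatrix}\xi^+\\u\end{bmatrix}=\Theta\begin{bmatrix}\xi\\y\end{bmatrix}.
\end{equation}
Let $T_j$ be the closed-loop transfer function from $w_j$ to $z_j$. A
controller \emph{achieves} the levels $\gamma_1,\gamma_2>0$ if it is internally
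stabilizing and $\|T_j\|_\infty<\gamma_j$ for both $j$.

Put $\chi=(x,\xi)$ and let $J$ be the $(n+k)\times n$ matrix with $Jx=(x,0)$.
Channel $j$ of the closed loop reads
$(\chi^+,z_j)=(\cM_j+\cL_j\Theta\cR_j)(\chi,w_j)$, where
\[
\cM_j=\begin{bmatrix}JAJ^T&JB_j\\C_jJ^T&D_j\end{bmatrix},\qquad
\cL_j=\begin{bmatrix}0&B\\I_k&0\\0&E_j\end{bmatrix},\qquad
\cR_j=\begin{bmatrix}0&I_k&0\\C&0&F_j\end{bmatrix}.
\]
By the bounded real lemma \citep[see][]{GA}, the levels are achieved if and
only if there are matrices $X_1,X_2\succ0$ such that, in channel $j$,
\begin{equation}\label{brl}
X_j[\chi^+]+\gamma_j^{-1}|z_j|^2<X_j[\chi]+\gamma_j|w_j|^2
\qquad\text{for all }(\chi,w_j)\neq0 .
\end{equation}
We call $X_j$ a \emph{certificate}. We shall use a symmetric form of
\eqref{brl}. For $v_j=(\chi_j,w_j,\pi_j,\zeta_j)$, with $\pi_j$ and $\zeta_j$
of the sizes of $\chi$ and $z_j$, put
\begin{gather*}
\Psi_j[v_j]=2\big\langle(\pi_j,\zeta_j),\cM_j(\chi_j,w_j)\big\rangle
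-X_j[\chi_j]-X_j^{-1}[\pi_j]-\gamma_j(|w_j|^2+|\zeta_j|^2),\\
U_jv_j=\cL_j^T(\pi_j,\zeta_j),\qquad V_jv_j=\cR_j(\chi_j,w_j).
\end{gather*}
Maximizing over $\pi_j$ and $\zeta_j$ shows that \eqref{brl} is equivalent to
\begin{equation}\label{sym}
\Psi_j[v_j]+2\langle U_jv_j,\Theta V_jv_j\rangle<0\qquad\text{for all }v_j\ne0 .
\end{equation}

Let a perturbation $d=(d_x,d_y)$ be added to the right-hand sides of the
equations for $x^+$ and $y$, and let $\Phi$ be the closed-loop transfer
function from $d$ to $(x,u)$. The loop equations give
\begin{equation}\label{phi}
\begin{bmatrix}zI-A&-B\\C_j&E_j\end{bmatrix}\Phi(z)
\begin{bmatrix}zI-A&B_j\\-C&F_j\end{bmatrix}
=\begin{bmatrix}zI-A&B_j\\C_j&T_j(z)-D_j\end{bmatrix}.
\end{equation}
Channel $j$ is \emph{regular} if, for $|z|=1$, the factor on the left of $\Phi$
has full column rank and the factor on its right has full row rank. This is the
standard assumption of $H^\infty$ theory.

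Running times are counted in bit operations, and $\poly$ stands for a fixed
polynomial in the bit length of the input. We use two classical facts.
\begin{itemize}
\item[(A)] Determinants and inverses of matrices over $\QQ(t)$ can be computed
in polynomial time. A function in $\QQ(t)$ with no pole on $[0,1]$ is bounded
there by $2^{\poly}$, and its zeros there can be counted in polynomial time
\citep{BPR}. Hence one can decide in polynomial time whether a symmetric matrix
of such functions is negative definite on the whole of $[0,1]$: test it at
$t=0$ and count the zeros of its determinant.
\item[(B)] Suppose that a convex function on a Euclidean space can be evaluated
at rational points, to any accuracy, in polynomial time. Given a ball and a
rational $\delta>0$, one can find in polynomial time a rational point at which
its value exceeds its minimum over the ball by at most $\delta$
\citep[Section~4.3]{GLS}.
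\end{itemize}

\section{Elimination from two inequalities.}

The projection lemma of \citet{GA} and \citet{IS} eliminates $\Theta$ from one
inequality of the form \eqref{sym}. The next lemma does so for two. Its proof
uses a decomposition into rank one terms, in the manner of the proof of the
Kalman--Yakubovich--Popov lemma by \citet{Ran}. Throughout the paper,
\[
c=\cos\phi,\qquad s=\sin\phi,\qquad 0\le\phi\le\pi/2 .
\]

\begin{lemma}\label{elim}
Let $\Psi_1,\Psi_2$ be any quadratic forms, and let $U_j,V_j$ be any matrices
of compatible sizes. There is a matrix $\Theta$ satisfying \eqref{sym} for both
$j$ if and only if, for every $\phi\in[0,\pi/2]$, the form
$\Psi_1[v_1]+\Psi_2[v_2]$ is negative definite on the subspace
\begin{equation}\label{sub}
sV_1v_1-cV_2v_2=0,\qquad cU_1v_1+sU_2v_2=0 .
\end{equation}
\end{lemma}

\begin{proof}
On \eqref{sub} we have $(V_1v_1,V_2v_2)=(ca,sa)$ and $(U_1v_1,U_2v_2)=(sb,-cb)$
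for some vectors $a,b$. When the two inequalities \eqref{sym} are added, the
terms in $\Theta$ cancel. This proves necessity.

Assume now that the condition holds and that there is no $\Theta$. The pairs of
forms in \eqref{sym} then fill an affine space that misses the open cone of
negative definite pairs. By separation, there are $P_1,P_2\succeq0$, not both
zero, such that
\begin{equation}\label{dual}
U_1P_1V_1^T+U_2P_2V_2^T=0,\qquad \tr\Psi_1P_1+\tr\Psi_2P_2\ge0 .
\end{equation}
Choose such a pair with the least sum of ranks, and write $P_j=H_jH_j^T$ with
$H_j$ injective.

We claim that the four matrices $U_jH_j$ and $V_jH_j$ are injective. Suppose
that $U_1H_1a=0$ with $|a|=1$. Then $(H_1a,0)$ satisfies \eqref{sub} for
$\phi=0$, so $\Psi_1[H_1a]<0$. Replace $P_1$ by $H_1(I-aa^T)H_1^T$. The
equality in \eqref{dual} persists and the inequality becomes strict, so the new
pair is not zero. This contradicts minimality. The same argument applies to
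$V_2H_2$ with $\phi=0$, and to $V_1H_1$ and $U_2H_2$ with $\phi=\pi/2$.

By \eqref{dual}, $(U_1H_1)(V_1H_1)^T=-(U_2H_2)(V_2H_2)^T$. These are two full
rank factorizations of the same matrix. Hence $H_1$ and $H_2$ have the same
number $r\ge1$ of columns, and there is an invertible matrix $N$ with
\[
V_2H_2=V_1H_1N,\qquad U_1H_1=-U_2H_2N^T .
\]
Take a singular value decomposition $Nb_l=\sigma_la_l$, $N^Ta_l=\sigma_lb_l$,
where $(a_l)$ and $(b_l)$ are orthonormal bases of $\RR^r$. The pair
$(H_1a_l,H_2b_l)$ satisfies \eqref{sub} with $\tan\phi=\sigma_l$. Therefore
\[
\tr\Psi_1P_1+\tr\Psi_2P_2=\sum_{l=1}^r\big(\Psi_1[H_1a_l]+\Psi_2[H_2b_l]\big)<0,
\]
which contradicts \eqref{dual}.
\end{proof}

\section{Balanced coordinates and the convex condition.}

A \emph{coupling measure} is a finite measure $\mu$ with compact support in
$(-1,1)$, whose values are positive semidefinite $2n\times2n$ matrices, and
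whose total mass has the form
\[
\int d\mu=\begin{bmatrix}\star&I_n\\I_n&\star\end{bmatrix}.
\]
These measures form a convex set. The \emph{rank} of $\mu$ is the sum of the
ranks of its atoms if its support is finite, and is infinite otherwise. We
attach to $\mu$ the Markov function
\[
\Omega_\mu(z)=\int\frac{z+\rho}{z-\rho}\,d\mu(\rho).
\]
By the spectral theorem, the coupling measures of rank at most $n+k$ are those
for which
\begin{equation}\label{real}
\Omega_\mu(z)=Z^T(zI+S)(zI-S)^{-1}Z,\qquad
Z=\begin{bmatrix}Z_1&Z_2\end{bmatrix},\quad Z_1^TZ_2=I_n,
\end{equation}
for some symmetric matrix $S$ of size $n+k$ with $\|S\|<1$.

Two positive definite matrices $X_1,X_2$ of size $n+k$ can be diagonalized by
the same congruence. After a diagonal scaling, as in the balancing of two
Gramians, they take the form
\begin{equation}\label{bal}
X_1=Y^T\Lambda^{-1}Y,\qquad X_2=Y^T\Lambda Y,
\end{equation}
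with $Y$ invertible and $\Lambda\succ0$. The \emph{associated measure} is
defined by \eqref{real} with
\begin{equation}\label{assoc}
S=(\Lambda-I)(\Lambda+I)^{-1},\qquad Z_1=Y^{-T}J,\qquad Z_2=YJ .
\end{equation}
Every coupling measure of rank at most $n+k$ arises in this way. Indeed, given
\eqref{real}, put
\begin{equation}\label{back}
\Lambda=(I+S)(I-S)^{-1},\qquad Y=\begin{bmatrix}Z_2&Z_\perp\end{bmatrix},
\end{equation}
where the columns of $Z_\perp$ form a basis of $\ker Z_1^T$. Since
$Z_1^TZ_2=I_n$, the matrix $Y$ is invertible, $Y^TZ_1=J$ and $YJ=Z_2$.

We now describe the inequality that the measure must satisfy. It involves
vectors $v=(p,e,w_1,w_2,\zeta_1,\zeta_2)$ with $p,e\in\RR^n$, so its size does
not depend on $k$. Let $\cE_\phi$ be the subspace
\begin{equation}\label{Ephi}
Ce+sF_1w_1-cF_2w_2=0,\qquad B^Tp+cE_1^T\zeta_1+sE_2^T\zeta_2=0,
\end{equation}
and put
\begin{align*}
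e^+&=Ae+sB_1w_1-cB_2w_2,\qquad\qquad p^-=A^Tp+cC_1^T\zeta_1+sC_2^T\zeta_2,\\
\Sigma_\phi[v]&=2\langle p,cB_1w_1+sB_2w_2\rangle
+2\langle e,sC_1^T\zeta_1-cC_2^T\zeta_2\rangle\\
&\qquad+\sum_j\Big(2\langle\zeta_j,D_jw_j\rangle-\gamma_j(|w_j|^2+|\zeta_j|^2)\Big).
\end{align*}
For a function $\Omega$ on the unit circle whose values are complex symmetric
$2n\times2n$ matrices, define the real quadratic forms
\begin{gather}
W_\phi[p,e]=\re\left(\begin{bmatrix}p\\ \ii e\end{bmatrix}^T
\Omega(\mathrm e^{2\ii\phi})\begin{bmatrix}p\\ \ii e\end{bmatrix}\right),\notag\\
\cN^\Omega_\phi[v]=W_\phi[p^-,e]-W_\phi[p,e^+]+\Sigma_\phi[v].\label{N}
\end{gather}
The transpose is taken without conjugation. The form $\cN^\Omega_\phi$ is
jointly \emph{affine} in $\Omega$, $\gamma_1$ and $\gamma_2$. Our condition is
\begin{equation}\label{cond}
\cN_\phi^{\Omega_\mu}\ \text{ is negative definite on }\cE_\phi
\ \text{ for every }\phi\in[0,\pi/2].
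\end{equation}

\begin{proposition}\label{given}
Let $X_1,X_2\succ0$ have size $n+k$, and let $\mu$ be an associated measure.
Some controller of order $k$ has $X_1$ and $X_2$ as certificates if and only if
\eqref{cond} holds.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{elim} to \eqref{sym}. The first $k$ components of the two
equations \eqref{sub} say that $s\chi_1-c\chi_2=Je$ and $c\pi_1+s\pi_2=Jp$ for
some $e,p\in\RR^n$. The other components are then exactly \eqref{Ephi}. Thus
the subspace \eqref{sub} is parametrized bijectively by $v\in\cE_\phi$ and by
two free vectors $\chi,\pi\in\RR^{n+k}$, through
\begin{equation}\label{rot}
\chi_1=c\chi+sJe,\quad \chi_2=s\chi-cJe,\qquad
\pi_1=cJp+s\pi,\quad \pi_2=sJp-c\pi .
\end{equation}
Substitute this in $\Psi_1[v_1]+\Psi_2[v_2]$. The terms
$\langle\pi,JAJ^T\chi\rangle$ and $\langle p,Ae\rangle$ cancel, and we obtain
\begin{align*}
\Psi_1[v_1]+\Psi_2[v_2]=\Sigma_\phi[v]
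&+\Big(2\langle Jp^-,\chi\rangle-X_1[c\chi+sJe]-X_2[s\chi-cJe]\Big)\\
&+\Big(2\langle\pi,Je^+\rangle-X_1^{-1}[cJp+s\pi]-X_2^{-1}[sJp-c\pi]\Big).
\end{align*}
The first bracket is strictly concave in $\chi$ and the second one in $\pi$. We
compute their maxima.

Multiplying $Y$ on the left by an orthogonal matrix, and conjugating $\Lambda$
accordingly, does not change $\mu$. So we may take $\Lambda$ diagonal. In the
coordinates $Y\chi$ and $Y^{-T}\pi$, each bracket splits into scalar terms, one
for each diagonal entry $\lambda$ of $\Lambda$. For real $a$ and $b$,
completion of the square gives
\begin{align*}
\max_x\big\{2ax-\lambda^{-1}(cx+sb)^2-\lambda(sx-cb)^2\big\}&=\omega(a,b),\\
\max_x\big\{2bx-\lambda(ca+sx)^2-\lambda^{-1}(sa-cx)^2\big\}&=-\omega(a,b),
\end{align*}
where
\[
\omega(a,b)=\frac{\lambda(a^2-b^2)+2cs(\lambda^2-1)ab}{c^2+s^2\lambda^2}
=\re\left(\frac{c\lambda+\ii s}{c+\ii s\lambda}\,(a+\ii b)^2\right).
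\]
In the first bracket, $a$ and $b$ are the components of $Z_1p^-$ and $Z_2e$. In
the second one they are those of $Z_1p$ and $Z_2e^+$. Moreover
\[
\frac{c\lambda+\ii s}{c+\ii s\lambda}
=\frac{\mathrm e^{2\ii\phi}+\rho}{\mathrm e^{2\ii\phi}-\rho}
\qquad\text{for }\rho=\frac{\lambda-1}{\lambda+1}.
\]
By \eqref{real} and \eqref{assoc}, the two maxima are therefore $W_\phi[p^-,e]$
and $-W_\phi[p,e^+]$, with $\Omega=\Omega_\mu$. Hence
\begin{equation}\label{max}
\max_{\chi,\pi}\big(\Psi_1[v_1]+\Psi_2[v_2]\big)=\cN_\phi^{\Omega_\mu}[v].
\end{equation}
So $\Psi_1[v_1]+\Psi_2[v_2]$ is negative definite on \eqref{sub} if and only if
$\cN_\phi^{\Omega_\mu}$ is negative definite on $\cE_\phi$.
\end{proof}

\begin{theorem}\label{exact}
Consider any plant \eqref{plant} and any levels $\gamma_1,\gamma_2>0$.
\begin{itemize}
\item[(i)] The levels are achieved by some controller if and only if some
coupling measure satisfies the convex condition \eqref{cond}.
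\item[(ii)] They are achieved by a controller of order at most $k$ if and only
if such a measure can be found with rank at most $n+k$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (ii) follows from Proposition~\ref{given} and from the correspondence
\eqref{assoc}, \eqref{back}. For (i) it remains to show that if $\mu$ satisfies
\eqref{cond}, then so does a coupling measure of finite rank. The set of pairs
$(\phi,v)$ with $v\in\cE_\phi$ and $|v|=1$ is compact. Hence \eqref{cond}
survives a small uniform perturbation of $\Omega_\mu$ on the circle. Cut the
support of $\mu$ into finitely many pieces of small diameter, and concentrate
the mass of each piece at one of its points. This is such a perturbation, and
it preserves the total mass.
\end{proof}

\noindent{\bf Remark.} At $\phi=0$ the form $W_\phi$ is
$X_1^{-1}[Jp]-X_2[Je]$, and at $\phi=\pi/2$ it is $X_2^{-1}[Jp]-X_1[Je]$. At
these two angles, \eqref{cond} splits into the four projected inequalities of
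\citet{GA} for the two channels taken separately. The intermediate angles
express that the controller is the same in both. A measure concentrated at
$\rho=0$ corresponds to $X_1=X_2$, which is the design of \citet{SGC} and
\citet{MOS}. Their conservatism is thus removed by letting the point mass
spread over $(-1,1)$.

\medskip
\noindent{\bf Remark.} In \eqref{max} only half of the state variables are
dualized. A partial inversion of this kind is also what makes the nested
problem convex in \citet{Sch13}. It works here because $A$, $B$ and $C$ are
common to the two channels, so that $\chi$ and $\pi$ are unconstrained and are
not coupled to each other.

\section{A finite program from a lossless function.}\label{finite}

In this section $0<\eps\le1$, $1\le\gamma\le2$, and $K$ is an integer at least
as large as $n+2$, $1/\eps$ and the norms of all the matrices of the plant. The
form $\cN_\phi^\Omega$ is taken at the levels $\gamma_1=\gamma_2=\gamma+\eps$.
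We put
\[
\nu=K^{-15},\qquad I_\nu=[-1+\nu,1-\nu].
\]
A stabilizing controller is called \emph{admissible} if
$\|T_1\|_\infty\le\gamma$, $\|T_2\|_\infty\le\gamma$ and $\|\Phi\|_\infty\le K$.
Its order is arbitrary.

Let $\eta=K^{-6}$. The \emph{augmented plant} is obtained by giving each
channel an additional input $w'$, which acts as the perturbation $d=\eta w'$,
and the additional output $\eta(x,u)$. This changes neither $A,B,C$ nor $\Phi$.
The new matrices $E_j$ are injective and the new $F_j$ are surjective. The new
closed-loop functions are
\[
T_j^\eta=\begin{bmatrix}T_j&\eta\,[\,C_j\ \ E_j\,]\,\Phi\\[2pt]
\eta\,\Phi\,[\,B_j^T\ \ F_j^T\,]^T&\eta^2\Phi\end{bmatrix}.
\]
Since $K\ge3$, an admissible controller satisfies
\begin{equation}\label{aug}
\|T_j^\eta\|_\infty\le\gamma+5\eta K^2<\gamma+\eps/4 .
\end{equation}

We first show that the measure can be kept away from $\pm1$, with bounds that
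do not depend on the order of the controller.

\begin{lemma}\label{margin}
If there is an admissible controller, then there is a coupling measure $\mu$
supported in $I_\nu$ such that $\tr\int d\mu\le1/\nu$ and
$\cN_\phi^{\Omega_\mu}[v]\le-\nu|v|^2$ for all $\phi$ and all $v\in\cE_\phi$.
\end{lemma}

\begin{proof}
By \eqref{aug}, the augmented channels have certificates $X_1^0,X_2^0$ at the
level $\gamma+\eps/4\le3$. Let $\chi^+$ be the state that follows $\chi$ under
a perturbation $d$. Inequality \eqref{brl} with $w_j=0$ and $w'=d/\eta$ gives
\[
X_j^0[\chi^+]\le X_j^0[\chi]+3\eta^{-2}|d|^2\qquad\text{for both }j .
\]
An input $\tilde w$ of either augmented channel acts on the state as a
perturbation with $|d|\le3K|\tilde w|$. Put $\theta=K^{-20}$ and
\[
X_1=X_1^0+\theta X_2^0,\qquad X_2=X_2^0+\theta X_1^0 .
\]
Since $27\theta\eta^{-2}K^2<\eps/4$, these are certificates for the augmented
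channels at the level $g=\gamma+\eps/2\le3$. Let $\mu$ be an associated
measure.

We have $\theta X_1\preceq X_2\preceq\theta^{-1}X_1$. By \eqref{bal}, each
eigenvalue $\lambda$ of $\Lambda$ lies between $K^{-10}$ and $K^{10}$. The
corresponding point $\rho$ satisfies
$1-|\rho|\ge\min(\lambda,1/\lambda)\ge\nu$. This locates the support.

Inequality \eqref{brl} with $\chi=0$ and $d=(x,0)$ gives
$J^TX_jJ\preceq3\eta^{-2}I$. With zero input it gives
$X_j\succeq\frac13\eta^2JJ^T$, that is $J^TX_j^{-1}J\preceq3\eta^{-2}I$. Since
$\Lambda+\Lambda^{-1}\succeq2I$, it follows that
$Z_j^TZ_j\preceq3\eta^{-2}I$. Hence $\tr\int d\mu\le6n\eta^{-2}\le1/\nu$.

Finally, write \eqref{sym} for the augmented channel $j$. Give the additional
input of the state equation the value $\eta J^T\pi_j/g$, give the variable dual
to the output $\eta x$ the value $\eta J^T\chi_j/g$, and set the other
additional variables to zero. We find that the left-hand side of \eqref{sym},
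for the original channel at the level $\gamma+\eps$, is at most
\[
-\frac{\eta^2}{3}\big(|J^T\chi_j|^2+|J^T\pi_j|^2\big)
-\frac\eps2\big(|w_j|^2+|\zeta_j|^2\big).
\]
Add these two bounds on the subspace \eqref{sub}. The terms in $\Theta$ cancel.
By \eqref{rot}, $\sum_j|J^T\chi_j|^2\ge|e|^2$ and
$\sum_j|J^T\pi_j|^2\ge|p|^2$. Thus $\Psi_1[v_1]+\Psi_2[v_2]\le-\nu|v|^2$, and
\eqref{max} concludes the proof.
\end{proof}

We now replace the measure by finitely many moments. Let $\ell$ and $m$ be the
least integers such that $4^\ell\ge2/\nu$ and $9^m\ge128K^2\nu^{-3}$, and put
\[
\alpha_l=\frac{4^l-1}{4^l+1},\qquad
b(\rho)=\prod_{l=-\ell}^{\ell}\Big(\frac{\rho-\alpha_l}{1-\alpha_l\rho}\Big)^m,
\qquad q(\rho)=\prod_{l=-\ell}^{\ell}(1-\alpha_l\rho)^m .
\]
The function $b(1/z)$ is lossless, and the geometric spacing of its poles is
borrowed from \citet{New}. Write its degree as $h+1=(2\ell+1)m$, so that
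$h=O(\log^2K)$. Since $\alpha_0=0$, the degree of $q$ is at most $h$. In the
variable $\lambda=(1+\rho)/(1-\rho)$ the factors of $b$ are
$(\lambda-4^l)/(\lambda+4^l)$. For $\rho\in I_\nu$, some $4^l$ is within a
factor $2$ of $\lambda$. Hence $|b|\le3^{-m}$ on $I_\nu$.

For $|z|=1$, consider the kernel
\[
\kappa(z,\rho)=2\,\frac{1-b(1/z)^2b(\rho)^2}{1-\rho/z}-1 .
\]
On $I_\nu$ it differs from $(z+\rho)/(z-\rho)$ by at most $2\cdot9^{-m}/\nu$.
Since $b(1/z)b(z)=1$, the numerator vanishes at $\rho=z$. Therefore
\[
q(\rho)^2\kappa(z,\rho)=\sum_{l=0}^{2h+1}\kappa_l(z)\rho^l,
\]
where the $\kappa_l$ belong to $\QQ(z)$ and have no pole on the circle. Write
also $q(\rho)^2=\sum_l\beta_l\rho^l$.

The unknowns of the program are symmetric $2n\times2n$ matrices
$M_0,\dots,M_{2h+1}$. Define
\[
\hat M=\sum_l\beta_lM_l,\qquad \hat\Omega(z)=\sum_l\kappa_l(z)M_l,\qquad
\cH_0=[M_{r+l}]_{r,l=0}^h,\qquad \cH_1=[M_{r+l+1}]_{r,l=0}^h .
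\]
The constraints are
\begin{equation}\label{prog}
\begin{gathered}
\hat M=\begin{bmatrix}\star&I_n\\I_n&\star\end{bmatrix},\qquad
\tr\hat M<\frac2\nu,\qquad (1-\nu)\cH_0\pm\cH_1\succ0,\\
\cN_\phi^{\hat\Omega}[v]<-\frac\nu2\quad
\text{for all }\phi\in[0,\pi/2]\text{ and all }v\in\cE_\phi\text{ with }|v|=1 .
\end{gathered}
\end{equation}

\begin{proposition}\label{moments}
If there is an admissible controller, then \eqref{prog} has a solution. This
solution can be chosen with norm at most $1/\delta$ and with a margin of at
least $\delta$ in each inequality, where $\log(1/\delta)$ is bounded by a fixed
polynomial in $\log K$. Conversely, if \eqref{prog} has a solution, then a
controller of order $n(2h+1)$ achieves the levels $\gamma+\eps$.
\end{proposition}

\begin{proof}
Suppose that
\begin{equation}\label{mom}
M_l=\int\rho^l\,q(\rho)^{-2}\,d\mu(\rho),\qquad 0\le l\le2h+1,
\end{equation}
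for a positive measure $\mu$ on $I_\nu$ with $\tr\int d\mu\le2/\nu$. Then
$\hat M=\int d\mu$ and $\|\hat\Omega-\Omega_\mu\|_\infty\le4\cdot9^{-m}\nu^{-2}$.
By \eqref{N}, a change of $\Omega$ of norm $\tau$ changes $\cN_\phi^\Omega[v]$
by at most $4K^2\tau|v|^2$. By the choice of $m$,
\begin{equation}\label{err}
\big|\cN_\phi^{\hat\Omega}[v]-\cN_\phi^{\Omega_\mu}[v]\big|\le\frac\nu8|v|^2 .
\end{equation}

Assume that there is an admissible controller. Add to the measure of
Lemma~\ref{margin} the measure $\theta\,q(\rho)^2I_{2n}\,d\rho$ on
$[-\frac12,\frac12]$, with $\theta=4^{-h}\nu/(96K^2)$. The sum $\mu$ is still a
coupling measure. The addition increases the trace by less than $1$. It changes
$\Omega$ by at most $3\cdot4^h\theta$, and hence $\cN_\phi^\Omega[v]$ by at
most $\nu|v|^2/8$. Define the $M_l$ by \eqref{mom}. The trace inequality holds
with margin $1$, and by \eqref{err} the last inequality of \eqref{prog} holds
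with margin $\nu/4$. If $a$ is the coefficient vector of a vector polynomial
$a(\rho)$ of degree at most $h$, then
\[
\big((1-\nu)\cH_0\pm\cH_1\big)[a]
=\int\frac{1-\nu\pm\rho}{q(\rho)^2}\,a(\rho)^Td\mu(\rho)\,a(\rho)
\ge\frac\theta4\int_{-1/2}^{1/2}|a(\rho)|^2d\rho .
\]
The Gram matrix of $1,\rho,\dots,\rho^h$ on $[-\frac12,\frac12]$ is positive
definite, with rational entries of $O(h)$ bits. Its least eigenvalue is
therefore at least $2^{-h^{O(1)}}$. Finally $q\ge\nu^h$ on $I_\nu$, so that
$\|M_l\|\le2\nu^{-2h-1}$. This proves the first part.

Conversely, take a solution of \eqref{prog}. Then $\cH_0\succ0$. We use the
classical construction of a quadrature from moments \citep[see][]{KN}. Put
\[
S=\cH_0^{-1/2}\cH_1\cH_0^{-1/2},\qquad
\cH_0^{1/2}=\begin{bmatrix}G_0&\cdots&G_h\end{bmatrix},\qquad Z=q(S)G_0,
\]
where each $G_l$ has $2n$ columns. We have $\|S\|<1-\nu$. The Hankel structure
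gives $SG_l=G_{l+1}$ for $l<h$. It follows that $M_l=G_0^TS^lG_0$ for
$l\le2h+1$. Thus $Z^TZ=\hat M$, and \eqref{real} defines a coupling measure
$\mu$ on $I_\nu$ that satisfies \eqref{mom}. By \eqref{err} it satisfies
\eqref{cond}. The size of $S$ is $2n(h+1)$, so Proposition~\ref{given} gives a
controller of order $n(2h+1)$.
\end{proof}

The certificates of this controller involve no square root. Let
$[\,\mathbf q_1\ \ \mathbf q_2\,]$ be the block column of the coefficients of
$q(\rho)I_{2n}$ up to degree $h$, split into two groups of $n$ columns. Then
$Z_j=\cH_0^{1/2}\mathbf q_j$. Let $\mathbf Y=[\,\mathbf q_2\ \ \mathbf q_\perp\,]$,
where the columns of $\mathbf q_\perp$ form a basis of
$\ker\mathbf q_1^T\cH_0$. We may take $Y=\cH_0^{1/2}\mathbf Y$ in \eqref{back},
and \eqref{bal} becomes
\begin{equation}\label{cert}
\begin{aligned}
X_1&=\mathbf Y^T\big(2\cH_0(\cH_0+\cH_1)^{-1}\cH_0-\cH_0\big)\mathbf Y,\\
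X_2&=\mathbf Y^T\big(2\cH_0(\cH_0-\cH_1)^{-1}\cH_0-\cH_0\big)\mathbf Y .
\end{aligned}
\end{equation}

\section{A polynomial time algorithm.}

\begin{theorem}\label{algo}
There is a deterministic algorithm whose input is a plant \eqref{plant} with
rational entries and rational numbers $\gamma_1,\gamma_2>0$, $0<\eps<1$ and
$R\ge1$, all written in binary. It runs in polynomial time and does one of the
following.
\begin{itemize}
\item[(i)] It returns a stabilizing controller with rational entries such that
$\|T_j\|_\infty<(1+\eps)\gamma_j$ for both $j$.
\item[(ii)] It declares, correctly, that no stabilizing controller of any order
satisfies $\|T_1\|_\infty\le\gamma_1$, $\|T_2\|_\infty\le\gamma_2$ and
$\|\Phi\|_\infty\le R$.
\end{itemize}
The order of the controller in (i) is $O(n\log^2K)$, with an absolute constant.
Here $K$ is the largest of $n+2$, $R$, $1/\eps$ and the norms of the matrices
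of the plant after $z_j$ is divided by $\gamma_j$.

If at least one channel is regular, the algorithm can choose $R=2^{\poly}$
itself, independently of $\eps$, so that (ii) holds without the condition on
$\Phi$.
\end{theorem}

\begin{proof}
Divide $z_j$ by $\gamma_j$, so that both levels are $1$, and replace $K$ by an
integer between $K$ and $2K$. We work with the augmented plant, whose
closed-loop functions contain the $T_j$ as blocks. We apply
Section~\ref{finite} to it with the parameters $1+\eps/2$, $\eps/2$ and $2K$ in
place of $\gamma$, $\eps$ and $K$. By \eqref{aug}, a controller that satisfies
the three bounds in (ii) is admissible for these parameters.

Put $t=\tan(\phi/2)\in[0,1]$, so that $c$ and $s$ belong to $\QQ(t)$. In the
augmented plant the $E_j$ are injective and the $F_j$ are surjective. Hence
each of the systems \eqref{sub} and \eqref{Ephi} has full row rank for every
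$\phi$. The orthogonal projector $\Pi$ onto its solutions is then a matrix over
$\QQ(t)$ without poles on $[0,1]$. A form $\Psi$ is negative definite on these
solutions if and only if
\begin{equation}\label{proj}
\Pi\Psi\Pi-(I-\Pi)\prec0 .
\end{equation}

\emph{Computation of the moments.} Since $\beta_0=1$, the equality in
\eqref{prog} determines the off-diagonal block of $M_0$ from the other
unknowns. Let $f$ be the following convex function of these unknowns: the
largest of $\tr\hat M-2/\nu$, of the eigenvalues of $-(1-\nu)\cH_0\pm\cH_1$,
and of the numbers $\cN_\phi^{\hat\Omega}[v]+\nu/2$ for $\phi\in[0,\pi/2]$,
$v\in\cE_\phi$, $|v|=1$. Then \eqref{prog} means that $f<0$. All the data have
polynomial size. By (A) and \eqref{proj}, we can decide in polynomial time
whether the value of $f$ at a rational point is less than a given rational
number. So $f$ can be evaluated by bisection. If there is an admissible
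controller, Proposition~\ref{moments} shows that $f\le-2^{-\poly}$ somewhere in
a ball of radius $2^{\poly}$. In that case (B) finds a rational point where
$f<0$. We run this minimization and test whether $f<0$ at the point obtained.
If not, we answer (ii).

\emph{Computation of the controller.} Otherwise, \eqref{cert} gives rational
matrices $X_1,X_2$ of polynomial size, which are certificates at the levels
$1+\eps$ for some controller of order $n(2h+1)=O(n\log^2K)$. By
Lemma~\ref{elim}, inequality \eqref{proj} holds on $[0,1]$ for the subspace
\eqref{sub} and $\Psi=\diag(\Psi_1,\Psi_2)$. By (A), the inverse of the matrix
in \eqref{proj} is bounded by $2^{\poly}$. Hence the condition of
Lemma~\ref{elim} still holds for the forms $\Psi_j+\tau I$, with some
$\tau=2^{-\poly}$. So some $\Theta$ satisfies both inequalities \eqref{sym}
with margin $\tau$. By \eqref{brl}, the matrix $\cM_j+\cL_j\Theta\cR_j$ has
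norm at most $2^{\poly}$. So has $\Theta$, because $\cL_j$ is injective and
$\cR_j$ is surjective. We apply (B) to the largest eigenvalue of the two forms
\eqref{sym}, which is a convex function of $\Theta$. This gives a rational
$\Theta$ satisfying \eqref{sym}, and we answer (i).

\emph{The regular case.} If channel $j$ is regular, the two outer factors in
\eqref{phi} have pseudo-inverses bounded by $2^{\poly}$ on the circle. This
follows from (A) for $z=\mathrm e^{2\ii\phi}$, and by conjugation on the lower
half of the circle. Then $\|T_j\|_\infty\le1$ implies
$\|\Phi\|_\infty\le2^{\poly}$, and we take this bound for $R$.
\end{proof}

\noindent{\bf Remark.} After denominators are cleared in \eqref{proj}, the last
constraint of \eqref{prog} says that a matrix polynomial in $t$, affine in the
unknowns, is negative definite on $[0,1]$. By the Kalman--Yakubovich--Popov
lemma this is a linear matrix inequality with an auxiliary unknown. The design
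thus consists of two semidefinite programs, one for the certificates and one
for the controller, as it does for a single objective.

\section{Two lower bounds.}

Both examples are model matching problems
\begin{equation}\label{mm}
T_j=P_j+P_j'\,Q\,P_j'',
\end{equation}
with stable rational data. They correspond to the stable plant
$z_j=P_jw_j+P_j'u$, $y=\sum_jP_j''w_j$, whose stabilizing controllers are the
stable systems $Q$.

\subsection{The order of the controller}

Let $Q$ be $r\times r$ and put
\[
G(z)=\frac1{2z}I_r+\frac1{z^2}Q(z),\qquad T_1=G+I_r,\qquad T_2=G-I_r .
\]
This plant has a realization of order $n=2r$, made of two delays in series, and
both channels are regular.

\begin{proposition}\label{order}
For this plant the levels $\gamma_1=\gamma_2=\sqrt2+\eps$ are achieved for
every $\eps>0$. There are absolute constants $c_0,\eps_0>0$ such that, for
$\eps<\eps_0$, every controller that achieves them has order at least
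$c_0\,n\log^2(1/\eps)$.
\end{proposition}

\begin{proof}
We regard $G$ as a function of $\omega=1/z$ in the unit disc. The function
\[
f(\omega)=\frac{\omega}{1+\sqrt{1+\omega^2}}=\frac\omega2+\cdots
\]
maps the disc conformally onto the lens $\{y:|y\pm1|<\sqrt2\}$, with inverse
$2y/(1-y^2)$. On the closed disc it is H\"older continuous with exponent
$\frac12$, and its Taylor series converges uniformly. Taking for $G$ a Taylor
polynomial of $fI_r$ proves the first claim.

Let a controller of order $k$ achieve the levels, and put $\theta=1/(1+3\eps)$.
For a complex unit vector $a$, the function $\theta a^*Ga$ takes its values in
the lens. So it equals $f(\omega\psi(\omega))$, where $\psi$ is analytic,
$|\psi|\le1$ and $\psi(0)=\theta$. Since $1-\psi$ has positive real part,
\[
|1-\psi(\omega)|\le(1-\theta)\frac{1+|\omega|}{1-|\omega|}\le6\sqrt\eps
\qquad\text{for }|\omega|\le1-\sqrt\eps .
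\]
The norm of a matrix is at most twice its numerical radius. Hence, with an
absolute constant $c_1$,
\begin{equation}\label{close}
\|G(\omega)-f(\omega)I_r\|\le c_1\eps^{1/4}
\qquad\text{for }|\omega|\le1-\sqrt\eps .
\end{equation}
Now put
\[
y(x)=\ii\,\frac{1-x}{1+x},\qquad \omega(x)=\ii\,\frac{1-x^2}{1+x^2},\qquad
\Delta(x)=\det\big(G(\omega(x))-y(x)I_r\big).
\]
The McMillan degree of $G$ is at most $k+2r$, so $\Delta$ is rational of degree
at most $2k+5r$. For $\eps^{1/8}\le x\le\frac12$ we have $f(\omega(x))=y(x)$,
$|\omega(x)|\le1-\sqrt\eps$ and $|y(x)-y(-x)|\ge4\eps^{1/8}$. For small $\eps$,
\eqref{close} gives on this interval
\[
|\Delta(x)|\le(c_1\eps^{1/4})^r,\qquad |\Delta(-x)|\ge(3\eps^{1/8})^r .
\]
Therefore, if $\eps_0$ is small enough,
\[
\int_{\eps^{1/8}}^{1/2}\log\left|\frac{\Delta(-x)}{\Delta(x)}\right|\frac{dx}x
\ge\frac r{100}\log^2\frac1\eps .
\]
As in \citet{New}, each zero or pole $x_0$ of $\Delta$ contributes to this
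integral at most
\[
\int_0^\infty\log\left|\frac{x+|x_0|}{x-|x_0|}\right|\frac{dx}x\le\frac{\pi^2}2 .
\]
Thus $\pi^2(2k+5r)\ge\frac r{100}\log^2(1/\eps)$, which proves the second
claim.
\end{proof}

For this plant, $\|\Phi\|_\infty$ is bounded by an absolute constant as soon as
$\|T_1\|_\infty\le2$. The order in Theorem~\ref{algo} is therefore optimal up
to an absolute factor when $\eps<\min(\eps_0,1/n)$.

\subsection{Three objectives}

\begin{proposition}\label{three}
For every $m\ge1$ there are a problem \eqref{mm} with three channels, one of
them regular, levels $\gamma_1,\gamma_2,\gamma_3$ and a tolerance $\eps$, of
total bit length polynomial in $m$, with the following property. Some stable
rational $Q$ satisfies the three bounds, but every such $Q$ that satisfies them
within the factor $1+\eps$ has McMillan degree at least $2^m$.
\end{proposition}

\begin{proof}
Let $\tau=4^{-m}/20$ and $g_0=1/z$. For scalar functions $g_1,\dots,g_m$ put
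\[
\Gamma_l=\begin{bmatrix}1&2g_{l-1}&2g_l\\0&1&2g_{l-1}\\0&0&1\end{bmatrix},
\qquad
\Xi=I_{3m}-\tau\diag(\Gamma_1,\dots,\Gamma_m)=\Xi_0(z)+\sum_{l=1}^mg_l\Xi_l .
\]
The matrices $\Xi_1,\dots,\Xi_m$ are constant, of norm at most $1$. Let $Q$ be
square of size $r=m(3m+1)$. Name its diagonal entries $g_l$ and $g_{al}$, with
$1\le l\le m$ and $1\le a\le3m$. Put $N=10r^3/\tau^2$, and let $\mathbf e_a$ be
the coordinate vectors. For diagonal $Q$ define
\[
T_1=\Big[\ \Xi_0+\sum_{a,l}g_{al}\,\mathbf e_a\mathbf e_a^T\Xi_l\qquad
N\,(g_{al}-g_l)_{a,l}\ \Big].
\]
Each unknown has a coefficient of rank one. So $T_1=[\,\Xi_0\ \ 0\,]+P'QP''$,
with constant matrices $P'$ and $P''$ whose entries are bounded by $1$ and by
$N$. This formula defines $T_1$ for every $Q$. With
$D=\diag(N^2,N^4,\dots,N^{2r})$, put
\[
T_2=DQD^{-1},\quad T_3=D^{-1}QD,\qquad
\gamma_1=1+8\tau^2,\quad\gamma_2=\gamma_3=1,\quad\eps=\tau^2/2 .
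\]
Channel $2$ is regular.

Take $Q$ diagonal with $g_{al}=g_l=z^{-2^l}$. On the circle,
$\Gamma_l+\Gamma_l^*\succeq0$ and $\|\Gamma_l\|^2\le15$. Hence
$\|T_1\|_\infty^2\le1+15\tau^2$, and the three bounds hold.

Conversely, let $Q$ satisfy them within the factor $1+\eps$. Then
$\|T_1\|_\infty\le1+9\tau^2$, and the bounds on $T_2$ and $T_3$ show that the
off-diagonal entries of $Q$ are at most $2N^{-2}$ in modulus. Deleting these
entries changes $T_1$ by at most $2r^3/N$. The second block of $T_1$ then gives
$|g_{al}-g_l|\le2/N$, and the first block gives $\|\Xi\|_\infty\le1+10\tau^2$.
Thus $\re v^*\Gamma_lv\ge-10\tau|v|^2$ on the circle, for all complex $v$. Take
$v=(1,-2z^{2^{l-1}},z^{2^l})$ and put $\delta_l=1-\re(z^{2^l}g_l)$. We obtain
\[
\delta_l\le4\delta_{l-1}+30\tau,\qquad\delta_0=0 .
\]
So $\delta_m\le10\tau4^m=\frac12$. Hence $g_m$ has winding number $-2^m$ on the
circle, and it has at least $2^m$ poles in the disc.
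\end{proof}

With three objectives, no polynomial time algorithm can thus write out the
state-space matrices of a controller as in Theorem~\ref{algo}.

\section{Application to system identification and control.}

The scattering matrix of a passive device, such as a microwave filter, is a
Schur function: it is stable and contractive. A stable rational model $F$
identified from measurements need not be contractive, and one then looks for
the nearest passive model:
\[
\inf\big\{\|W'(F-Q)W''\|_\infty:\ Q\text{ stable and rational},\
\|Q\|_\infty\le1\big\},
\]
where $W'$ and $W''$ are stable rational weights. This is the problem
\eqref{mm} with $T_1=Q$ and $T_2=W'(F-Q)W''$, and its first channel is regular.
For data with rational coefficients, apply Theorem~\ref{algo} with
$\gamma_1=1$. Dividing its output by $1+\eps$ makes it contractive and adds at
most $\eps\|W'\|_\infty\|W''\|_\infty$ to the error. Bisection on $\gamma_2$
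therefore gives the infimum to any number of digits, together with a passive
model that attains it to that accuracy, in polynomial time. The poles of the
model are not prescribed.

In feedback design, the same bisection gives any point of the trade-off curve
between two $H^\infty$ norms, for instance those of the weighted sensitivity
and complementary sensitivity. The two channels may have different inputs and
outputs, and the comparison is made with controllers of all orders.

For two $H^\infty$ objectives, this confirms the expectation of \citet{MO} that
long expansions are avoided when the poles are free. A degree
$O(n\log^2(1/\eps))$ is sufficient, and it is in general necessary. No local
search over the poles is needed, since one explicit lossless function and two
convex programs produce them. Proposition~\ref{three} shows that with three
objectives high orders can be unavoidable, wherever the poles are placed.

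Two questions are not settled here. Finding the least order for given levels
is, by Theorem~\ref{exact}(ii), a rank minimization over a convex set, and we
give no algorithm for it. Our complexity bound also rests on the ellipsoid
method and on monomial moments, and we report no numerical experiments. An
implementation would presumably use instead the orthonormal basis given by a
balanced realization of the lossless function $b(1/z)$.

\end{document}
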